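\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}[section]
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Farthest Point Orbits on Centrally Symmetric Convex Surfaces Have Uniformly Bounded Length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a centrally symmetric convex surface, consider the composition of the farthest point map with the antipodal map. Z.~Wang proved that its orbits converge when the surface is a polyhedron. We make no regularity assumption, and show that: 1.~the intrinsic metric satisfies a parallelogram inequality, which gives a sharp bound for the sum of the squared steps of an orbit; 2.~the total length of an orbit is at most an absolute constant times the diameter of the surface; 3.~every orbit converges to a fixed point; 4.~in every higher dimension, the limit points of an orbit can fill a circle, even on a smooth hypersurface arbitrarily close to the round sphere.
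\end{abstract}

\section{Introduction}

Let $\Sigma$ be a centrally symmetric convex surface with its intrinsic metric, and let $\phi$ be its antipodal map. Thus $\Sigma$ is the boundary of a centrally symmetric convex body in $\mathbb R^3$. We also allow a doubly covered centrally symmetric planar convex domain, in which case $\phi$ exchanges the two sheets. Let $F(p)$ be the set of points of $\Sigma$ farthest from $p$, and put $f=F\circ\phi$.

On the round sphere $f$ is the identity. In general it is multi-valued and discontinuous, and even on the regular octahedron and dodecahedron its description, due to R.~Schwartz \cite{S1,S2}, is intricate. Nevertheless, Z.~Wang \cite{W} proved that all orbits of $f$ converge if $\Sigma$ is a polyhedron. That proof uses the flat structure to show that an orbit has finitely many limit points. It gives no estimate that would pass to a limit of polyhedra. In this work we treat all centrally symmetric convex surfaces, and we obtain an estimate which is independent of the surface.

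We write $|pq|$ for the intrinsic distance and $p^*$ for $\phi(p)$. The following terms are those of \cite{W}.

\begin{definition}[Orbit and Limit Set]
An orbit of $f$ is a sequence $(p_n)_{n\ge0}$ with $p_{n+1}\in f(p_n)$ for all $n$. Its limit points are the limits of its convergent subsequences. The limit set of $f$ consists of the limit points of all orbits.
\end{definition}

\begin{definition}[Generalized Fixed Point and Periodic Point]
A point $p$ is a generalized fixed point if $p\in f(p)$. It is a generalized periodic point if $p\notin f(p)$ but $p\in f^n(p)$ for some $n>1$.
\end{definition}

Our results are as follows; the main one is Theorem \ref{length}. In the first three, $\Sigma$ is an arbitrary centrally symmetric convex surface.

\begin{theorem}\label{par}
For all $x,y\in\Sigma$,
\begin{equation}\label{P}
2|xy|^2+2|xy^*|^2\le |xx^*|^2+|yy^*|^2 .
\end{equation}
Consequently every orbit of $f$ satisfies $2\sum_n|p_np_{n+1}|^2\le(\diam\Sigma)^2-|p_0p_0^*|^2$. There is a surface with a nonconstant orbit for which equality holds.
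\end{theorem}

\begin{theorem}\label{length}
There is an absolute constant $C$ such that every orbit of $f$ satisfies
$$\sum_{n=0}^\infty|p_np_{n+1}|\le C\diam\Sigma .$$
\end{theorem}

\begin{theorem}\label{conv}
Every orbit of $f$ converges. The limit set of $f$ is the set of generalized fixed points, and there are no generalized periodic points.
\end{theorem}

\begin{theorem}\label{high}
For every $d\ge4$ there are centrally symmetric convex $C^\infty$ hypersurfaces in $\mathbb R^d$, arbitrarily $C^\infty$-close to the unit sphere, on which $f$ has an orbit whose limit points form a circle.
\end{theorem}

So Theorems \ref{length} and \ref{conv} do not extend to any higher dimension. The symmetry cannot simply be dropped either. Theorem \ref{conv} implies that the even and the odd terms of an orbit of $F$ converge, whereas on the doubly covered equilateral triangle an orbit of $F$ can run through the three vertices cyclically. The constant $C$ produced by our proof is very large, and we do not know its best value.

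The paper is organized as follows.

In Section 2 we fix the notation and collect the facts on convex surfaces that we need.

In Section 3 we prove Theorem \ref{par}.

In Section 4 we draw a symmetric loop through each point of an orbit, and study on which side of it the later points can lie.

In Section 5 we deduce that small pieces of an orbit are self-contracted up to a summable error, and that an orbit consists of boundedly many such pieces. This gives Theorems \ref{length} and \ref{conv}.

In Section 6 we prove Theorem \ref{high}.

\subsection*{Previous results}

For polyhedra, Theorem \ref{conv} is Theorems 1.1--1.3 of \cite{W}. To our knowledge, Theorems \ref{par} and \ref{length} are new for polyhedra too. The remaining theorem of \cite{W} places the limit set in finitely many conics. The round sphere shows that it has no counterpart for general surfaces.

C.~V\^\i lcu \cite{V} and Yu.~Nikonorov \cite{N} showed that the diameter of $\Sigma$ is attained at antipodal points. Inequality \eqref{P} is a quantitative form of this, and its proof starts from the crossing argument of \cite{N}.

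Length bounds for self-contracted curves go back to Manselli and Pucci \cite{MP} and to Daniilidis, Ley and Sabourau \cite{DLS}. For Alexandrov spaces they are due to Lebedeva, Ohta and Zolotov \cite{LOZ}, building on Zolotov \cite{Z}. Lemma \ref{sc} adapts their method to allow an additive error. The perturbation in Section 6 is modelled on the classical spiralling gradient flows; see \cite{PM,AMA}.

\section{Preliminaries}

\subsection{Radius}

\begin{definition}[Radius and Antipodal Distance]
For $x\in\Sigma$ put $r(x)=\max_y|xy|$ and $\rho(x)=|xx^*|$.
\end{definition}

Both functions are continuous and invariant under $\phi$. We have $\rho\le r$, and $r\ge\frac12\diam\Sigma$ by the triangle inequality. Moreover $y\in f(x)$ if and only if $|x^*y|=r(x)$.

\subsection{Distance Minimizers}

A \emph{minimizer} $[x,y]$ is a shortest path from $x$ to $y$. The \emph{comparison angle} $\widetilde\angle yxz$ is the angle corresponding to $x$ in the planar triangle with sides $|xy|,|xz|,|yz|$. We use the following standard properties of convex surfaces; see \cite{A} and \cite[Chapters 4 and 10]{BBI}.

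\begin{itemize}
\item[(A1)] If two minimizers from $x$ share a point which is interior to one of them, then one contains the other.

\item[(A2)] The directions at a point form a circle of length at most $2\pi$. The angle between two minimizers is the distance between their directions in this circle, and it vanishes only if one contains the other. Adjacent angles at an interior point of a minimizer add up to $\pi$.

\item[(A3)] If $[x,y]$ and $[x,z]$ form an angle at most $\alpha\le\pi$, then
$$|yz|^2\le|xy|^2+|xz|^2-2|xy||xz|\cos\alpha .$$
Also, $\widetilde\angle yxz$ does not decrease when $y$ moves towards $x$ along $[x,y]$.

\item[(A4)] If $c\in[y,z]$ and $|yc|=\mu|yz|$, then
$|xc|^2\ge(1-\mu)|xy|^2+\mu|xz|^2-\mu(1-\mu)|yz|^2$.

\item[(A5)] The directions at $y$ of the minimizers from $y$ to $x$ form a closed set. If $y\in F(x)$, then by the first variation formula every direction at $y$ is within $\pi/2$ of this set.

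\item[(A6)] By volume comparison, $\Sigma$ can be partitioned into at most $M(\delta)$ sets of diameter at most $\delta\diam\Sigma$, where $M(\delta)$ depends only on $\delta>0$.
\end{itemize}

\subsection{Symmetric Loops}

By (A1), two different minimizers from $x$ to $y$ form a Jordan curve $\Delta$. We call the two components of $\Sigma\setminus\Delta$ its \emph{sides}. The two minimizers cut the circle of directions at $x$ into two open arcs, one for each side.

\begin{lemma}\label{digon}
A minimizer from $x$ to a point $z\notin\Delta$ meets $\Delta$ only at $x$. Hence its direction lies in the arc belonging to the side of $z$.
\end{lemma}

\begin{proof}
Otherwise it contains one of the two minimizers by (A1). Then $y$ is an interior point of it, so it contains the other one as well. This is impossible.
\end{proof}

Let $\gamma$ be a minimizer from $x$ to $x^*$. Then $\gamma^*\ne\gamma$, since $\phi$ does not fix the midpoint of $\gamma$.

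\begin{definition}[Symmetric Loop]
The Jordan curve $\Gamma=\gamma\cup\gamma^*$ is a symmetric loop at $x$. We call $\gamma$ and $\gamma^*$ its halves.
\end{definition}

\begin{lemma}\label{loop}
Let $\Gamma$ be a symmetric loop at $x$. Then $\rho\le\rho(x)$ on $\Gamma$, the map $\phi$ exchanges the two sides of $\Gamma$, and $\Gamma$ meets every symmetric loop.
\end{lemma}

\begin{proof}
For $z\in\Gamma$, the two arcs of $\Gamma$ from $z$ to $z^*$ both have length $\rho(x)$. If $\phi$ preserved a side, it would have a fixed point in the closure of that side, by the theorems of Schoenflies and Brouwer. So $\phi$ exchanges the sides, and no connected $\phi$-invariant set avoids $\Gamma$.
\end{proof}

\begin{remark}
This argument appears in \cite{N}. The same loops are used in Lemma 3.2 of \cite{W}.
\end{remark}

\section{Proof of Theorem \ref{par}}

By Lemma \ref{loop}, there are minimizers $[x,x^*]$ and $[y,y^*]$ with a common point $z$. Write $|zx|=\alpha\rho(x)$ and $|zy|=\beta\rho(y)$. By (A2) there is $\theta$ such that
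$$\angle xzy=\angle x^*zy^*=\theta,\qquad \angle xzy^*=\angle x^*zy=\pi-\theta .$$
If $z$ is an endpoint, we omit the angles with a leg of length zero; the corresponding inequalities below are then trivial. Let $P,Q\in\mathbb R^2$ be vectors of lengths $\rho(x),\rho(y)$ forming the angle $\theta$. Since $|xy|=|x^*y^*|$ and $|xy^*|=|x^*y|$, (A3) gives
\begin{align*}
|xy|^2&\le\|\alpha P-\beta Q\|^2,& |xy|^2&\le\|(1-\alpha)P-(1-\beta)Q\|^2,\\
|xy^*|^2&\le\|\alpha P+(1-\beta)Q\|^2,& |xy^*|^2&\le\|(1-\alpha)P+\beta Q\|^2 .
\end{align*}
Add these with the weights $\lambda,1-\lambda$ in the first row and $\mu,1-\mu$ in the second, where
$$\lambda=\tfrac12(2-\alpha-\beta),\qquad \mu=\tfrac12(1-\alpha+\beta).$$
All four weights are nonnegative. The coefficient of $\|P\|^2$ on the right is
$(\frac32-\alpha)\alpha^2+(\frac12+\alpha)(1-\alpha)^2=\frac12$, and in the same way that of $\|Q\|^2$ is $\frac12$. The coefficient of $2\langle P,Q\rangle$ is
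$$-\lambda\alpha\beta-(1-\lambda)(1-\alpha)(1-\beta)+\mu\alpha(1-\beta)+(1-\mu)(1-\alpha)\beta=0 .$$
This proves \eqref{P}.

If $y\in f(x)$, then $|xy^*|=r(x)\ge\rho(x)$, so \eqref{P} yields
\begin{equation}\label{gain}
\rho(y)^2\ge r(x)^2+2|xy|^2\ge\rho(x)^2+2|xy|^2 .
\end{equation}
Summing along an orbit gives the second assertion.

For equality, take the doubly covered rhombus with vertices $\pm x=(\pm1,0)$ and $\pm y=(0,\pm\sqrt3)$. Its diameter is $2\sqrt3$, and distances from a vertex are Euclidean. Hence $r(x)=\rho(x)=|x^*y|=|xy|=2$. So $x,y,y,\dots$ is an orbit, and both sides of the inequality equal $8$. \qed

\section{The Loops Along an Orbit}

In Sections 4 and 5 we scale $\Sigma$ so that $\diam\Sigma=1$. Deleting immediate repetitions from an orbit does not change its length. We therefore fix a finite sequence $x_0,\dots,x_{N+1}$ with $x_{n+1}\in f(x_n)$ and $x_{n+1}\ne x_n$, and put
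$$s_n=|x_nx_{n+1}|,\qquad \rho_n=\rho(x_n),\qquad r_n=r(x_n)=|x_n^*x_{n+1}| .$$
By \eqref{gain},
\begin{equation}\label{mono}
\rho_n\le r_n<\rho_{n+1},\qquad \rho_{n+1}-\rho_n\ge s_n^2,\qquad \tfrac12\le\rho_n\le1\ \text{ for }n\ge1 .
\end{equation}

\subsection{Front and Back}

For $0\le n\le N$ choose a minimizer $[x_n,x_{n+1}]$ and a symmetric loop $\Gamma_n$ at $x_n$. By Lemma \ref{loop} and \eqref{mono}, no point $x_m$ with $m>n$ lies on $\Gamma_n$.

\begin{definition}[Front and Back]
The front $H_n$ is the side of $\Gamma_n$ containing $x_{n+1}$. The back is the other side, $H_n^*$. The corresponding arcs of directions at $x_n$ are the front arc and the back arc.
\end{definition}

\begin{lemma}\label{back}
For $0\le n<N$ we have $x_n\in H_{n+1}^*$, and the back arc at $x_{n+1}$ has length at most $\pi$.
\end{lemma}

\begin{proof}
Write $x,y,v$ for $x_n,x_{n+1},x_{n+2}$, and suppose $x^*\notin H_{n+1}$. Then a minimizer $[x^*,v]$ meets a half $\gamma$ of $\Gamma_{n+1}$ at some point $c$, and
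$$r_n+r_{n+1}=|x^*y|+|y^*v|\le(|x^*c|+|cy|)+(|y^*c|+|cv|)=|x^*v|+\rho_{n+1}\le r_n+r_{n+1}.$$
So equality holds throughout. If $c=y^*$, this gives $r_n\ge\rho_{n+1}$, contrary to \eqref{mono}. Otherwise, the path from $y^*$ along $\gamma$ to $c$ and on to $v$ is a minimizer. It shares an initial arc with $\gamma$ and has the same length $r_{n+1}=\rho_{n+1}$. By (A1) we get $v=y$, a contradiction.

Thus $x^*\in H_{n+1}$. By Lemma \ref{digon}, all minimizers from $y$ to $x^*$ start in the front arc. The second assertion follows from (A5).
\end{proof}

\begin{lemma}\label{fejer}
Let $0\le n<N$ and $z\in\Sigma$.
\begin{itemize}
\item[(a)] If $z\in H_{n+1}$, then $|zx_{n+1}|\le|zx_n|+\rho_{n+1}-\rho_n$.
\item[(b)] If $z\notin H_n$, then $|zx_n|\le|zx_{n+1}|$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $x=x_n$ and $y=x_{n+1}$. In case (a), Lemma \ref{back} shows that $[z,x]$ meets a half of $\Gamma_{n+1}$. Two triangle inequalities through the common point give $|zy|+|xy^*|\le|zx|+\rho_{n+1}$. In case (b), $[z,y]$ meets a half of $\Gamma_n$, and similarly $|zx|+|x^*y|\le|zy|+\rho_n$. It remains to note that $|xy^*|=|x^*y|=r_n\ge\rho_n$.
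\end{proof}

\subsection{The Corner of a Loop}

For $1\le n\le N$, write the length of the back arc at $x_n$ as $\pi-\sigma_n$. Then $0\le\sigma_n<\pi$ by Lemma \ref{back}. Put
$$k_n=\sin(\sigma_n/2),\qquad \lambda_n=2k_n+5s_n .$$

\begin{lemma}\label{slope}
Let $1\le n<N$. Let $\beta_1,\beta_2$ be the lengths of the two parts into which the direction of $[x_{n+1},x_n]$ divides the back arc at $x_{n+1}$. Then:
\begin{itemize}
\item[(a)] $\rho_{n+1}-\rho_n\le\lambda_ns_n$;
\item[(b)] $k_{n+1}\le\lambda_n$, and if $\lambda_n\le1$ then $|\beta_i-\pi/2|\le2\lambda_n$ for $i=1,2$;
\item[(c)] for $z\in H_n$, the angle between $[x_n,z]$ and $[x_n,x_{n+1}]$ has cosine at least $-2\lambda_n$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $x=x_n$, $y=x_{n+1}$, and drop the index from $s_n,\sigma_n,k_n,\lambda_n$. Let $\theta_1,\theta_2$ be the angles at $x$ between $[x,y]$ and the halves of $\Gamma_n$. The front arc has length at most $\pi+\sigma$, so $\theta_1+\theta_2\le\pi+\sigma$. Hence
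$$\cos\theta_1+\cos\theta_2=2\cos\tfrac{\theta_1+\theta_2}2\cos\tfrac{\theta_1-\theta_2}2\ge-2k .$$
Let $c,c^*$ be the midpoints of the halves. Then $\rho_{n+1}\le|yc|+|cy^*|=|yc|+|yc^*|$, so by (A3)
$$\rho_{n+1}^2\le2|yc|^2+2|yc^*|^2\le\rho_n^2+4s^2+4\rho_nsk .$$
Since $2\rho_n\ge1$, we obtain
\begin{equation}\label{up}
\rho_{n+1}^2-\rho_n^2+s^2\le2\rho_ns\lambda ,
\end{equation}
which implies (a).

Applying (A3) at $y$ gives $\rho_n^2\le|xy^*|^2\le\rho_{n+1}^2+s^2-2\rho_{n+1}s\cos\beta_i$. So $\cos\beta_i\le\lambda$ by \eqref{up}. Therefore $k_{n+1}=\cos\frac{\beta_1+\beta_2}2\le\lambda$. If $\lambda\le1$, then $\beta_i\ge\pi/2-\arcsin\lambda\ge\pi/2-2\lambda$. Together with $\beta_1+\beta_2\le\pi$, this proves (b).

Applying (A3) at $x$ gives $\rho_n^2\le|x^*y|^2\le\rho_n^2+s^2-2\rho_ns\cos\theta_i$, so $\cos\theta_i\le s$. The direction of $[x,y]$ thus divides the front arc into two parts of length at least $\pi/2-\arcsin s$, and hence at most $\pi/2+\sigma+\arcsin s$. The direction of $[x,z]$ lies in one of them. Since $\sigma+\arcsin s\le\pi k+2s\le2\lambda$, (c) follows.
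\end{proof}

Next we estimate $\rho$ behind a loop. Let $1\le n\le N$ and $0<|x_nz|\le\frac1{20}$. There are two points of $\Gamma_n$ at distance $|x_nz|$ from $x_n$. Let $b_n(z)$ be the distance from $z$ to the nearer of them. By the triangle inequality,
\begin{equation}\label{b}
b_n(z)\le2\dist(z,\Gamma_n)\le2|x_nz| .
\end{equation}

\begin{lemma}\label{depth}
If $1\le n\le N$, $z\in H_n^*$ and $t=|x_nz|\le\frac1{20}$, then
$$\rho(z)\le\rho_n+2.1\,\frac{b_n(z)^2}{\rho_n}-tk_n^2 .$$
\end{lemma}

\begin{proof}
Let $\gamma$ be the half of $\Gamma_n$ on which $b=b_n(z)$ is attained, and let $c$ be its midpoint. Put $\ell=\rho_n/2\ge\frac14$, $\eta=\widetilde\angle zx_nc$ and $w=\sin(\eta/2)$. The monotonicity in (A3) gives $2tw\le b$.

The angle between $[x_n,z]$ and $\gamma$ is at least $\eta$, and $[x_n,z]$ starts in the back arc. So $\eta\le\pi-\sigma_n$, and the angle between $[x_n,z]$ and $\gamma^*$ is at most $\pi-\sigma_n-\eta$. Note that
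$$\sin^2\tfrac{\sigma_n+\eta}2-w^2=\sin\tfrac{\sigma_n}2\,\sin\bigl(\eta+\tfrac{\sigma_n}2\bigr)\ge k_n^2 .$$
The definition of $\eta$ and (A3) now give
$$|zc|^2=(\ell-t)^2+4\ell tw^2,\qquad |zc^*|^2\le(\ell+t)^2-4\ell t(w^2+k_n^2).$$
Using $\rho(z)\le|zc|+|zc^*|$ and $\sqrt{A^2+B}\le A+B/(2A)$, we get
$$\rho(z)-\rho_n\le\frac{2\ell tw^2}{\ell-t}-\frac{2\ell t(w^2+k_n^2)}{\ell+t}\le\frac{\ell b^2}{\ell^2-t^2}-tk_n^2 .$$
Finally $t\le\ell/5$, so $\ell/(\ell^2-t^2)\le25/(12\rho_n)\le2.1/\rho_n$.
\end{proof}

\subsection{Two Forbidden Configurations}

Put $\varepsilon=10^{-8}$. The first lemma says that a nearby point where $\rho$ is large cannot pass from the back to the front.

\begin{lemma}\label{flip}
Let $1\le n<N$, $|x_nz|\le\varepsilon$ and $\rho(z)>\rho_{n+1}$. If $z\in H_{n+1}$, then $z\in H_n$.
\end{lemma}

\begin{proof}
Suppose $z\notin H_n$. Then $z\in H_n^*$ by Lemma \ref{loop}. Write $x=x_n$, $y=x_{n+1}$, $t=|xz|$, and drop the index from $s_n,k_n,\lambda_n$.

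\emph{Step 1. Some minimizer from $y$ to $x^*$ forms an angle at most $\sigma_{n+1}$ with $[y,z]$.}

Let $\Xi$ be the set of directions at $y$ of the minimizers to $x^*$. The back arc $I$ at $y$ lies in a component $J$ of the complement of $\Xi$, and $J$ has length at most $\pi$ by (A5). Let $\xi$ be the direction of $[y,z]$.

Suppose $\xi\notin\overline J$. Then the endpoints of $J$ are distinct, and the corresponding minimizers form a Jordan curve $\Delta$. Applying Lemma \ref{digon} to $\Gamma_n$ at $x^*$, we see that $\Delta\subset H_n\cup\{x^*\}$. So $\Delta$ avoids the connected set $H_n^*\cup\{x\}$, and $x,z$ lie on the same side of $\Delta$. But $[y,x]$ starts in $I\subset J$, and $[y,z]$ starts outside $\overline J$. This contradicts Lemma \ref{digon}.

Hence $\xi\in\overline J$. Also $\xi\notin I$, because $z\in H_{n+1}$. Since $I$ has length $\pi-\sigma_{n+1}$, the direction $\xi$ is within $\sigma_{n+1}$ of an endpoint of $J$.

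\emph{Step 2. We have $b_n(z)\le12t\lambda$.}

If $\lambda\ge\frac12$, this follows from \eqref{b}. Otherwise Lemmas \ref{fejer}(a) and \ref{slope}(a) give $|yz|\le t+s/2$. As $s\le t+|yz|$, we get $|yz|\le3t$. Let $z'$ be the point at distance $|yz|$ from $y$ on the minimizer of Step 1. Then $z'\in H_n$. By (A3) and Lemma \ref{slope}(b),
$$|zz'|\le2|yz|k_{n+1}\le6t\lambda .$$
Since $[z,z']$ meets $\Gamma_n$, the claim follows from \eqref{b}.

\emph{Step 3.} We have $\lambda^2\le8k^2+50s^2$ and $t\le\varepsilon$. So Lemma \ref{depth} and \eqref{mono} give
$$\rho(z)-\rho_n\le605\,t^2(8k^2+50s^2)-tk^2\le s^2\le\rho_{n+1}-\rho_n .$$
This contradicts the hypothesis on $\rho(z)$.
\end{proof}

The second lemma will prevent the orbit from travelling twice along nearly the same route.

\begin{lemma}\label{straddle}
Let $1\le n<m\le N$, and suppose that the mutual distances of $x_n,x_{n+1},x_m,x_{m+1}$ are at most $\varepsilon$. Then it is impossible that
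$$x_m\in H_n^*\quad\text{and}\quad x_{m+1}\in H_n\cap H_{n+1}^* .$$
\end{lemma}

\begin{proof}
Suppose this happens. Write $x,y,u,v$ for $x_n,x_{n+1},x_m,x_{m+1}$. Put $S=|uv|$, and drop the index from $s_n,k_n,\lambda_n$.

\emph{Step 1. We have $s\le S/\sqrt8$.}

The minimizer $[u,v]$ meets $\Gamma_n$ at a point $c$, say with $|uc|=\mu S$. Since $|u^*v|\ge\rho(u)$, (A4) gives $|u^*c|^2\ge\rho(u)^2-\mu(1-\mu)S^2$. By Lemma \ref{loop} and \eqref{P},
$$\rho_n^2\ge\rho(c)^2\ge2\mu^2S^2+2|u^*c|^2-\rho(u)^2\ge\rho(u)^2+(4\mu^2-2\mu)S^2\ge\rho(u)^2-\tfrac14S^2 .$$
On the other hand, $\rho(u)^2\ge\rho_{n+1}^2\ge\rho_n^2+2s^2$ by \eqref{gain}.

\emph{Step 2. With $t_1=|xv|$ and $t_2=|yv|$, we have $\lambda\le1$ and $t_i\lambda\le S/200$.}

Put $t=|xu|$. Since $\rho(u)>\rho_n$, Lemma \ref{depth} gives $tk^2\le4.2\,b_n(u)^2$. By \eqref{b}, $b_n(u)\le2\min(t,S)$. Thus $k^2\le17t$ and $(tk)^2\le17tS^2$. As $t\le\varepsilon$, we get
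$$k\le\tfrac1{2000},\qquad tk\le\tfrac1{2000}S .$$
In particular $\lambda\le1$. Since $t_i\le t+2S$, we also get $t_i\lambda\le\frac6{2000}S+5\varepsilon S\le S/200$.

\emph{Step 3. We have $b_{n+1}(v)\le0.53\,S$.}

Let $\alpha_1$ and $\alpha_2$ be the angles of the triangle $xyv$ at $x$ and $y$. Adding the two corresponding inequalities (A3) gives $t_1\cos\alpha_1+t_2\cos\alpha_2\le s$. Since $v\in H_n$, Lemma \ref{slope}(c) yields
$$t_2\cos\alpha_2\le s+2\lambda t_1 .$$
The direction of $[y,v]$ lies in the back arc at $y$. In the notation of Lemma \ref{slope}, we may assume that it lies in the part of length $\beta_1$. Let $\eta$ be the length of the subarc of this part between $[y,v]$ and $\Gamma_{n+1}$. Then $\alpha_2\le\beta_1-\eta$, so $\cos\alpha_2\ge\sin\eta-2\lambda$ by Lemma \ref{slope}(b). Therefore
$$t_2\sin\eta\le s+2\lambda(t_1+t_2)\le\bigl(\tfrac1{\sqrt8}+\tfrac1{50}\bigr)S .$$
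One of the halves of $\Gamma_{n+1}$ forms an angle at most $\eta'=\min(\eta,\pi-\eta)$ with $[y,v]$. By (A3),
$$b_{n+1}(v)\le2t_2\sin(\eta'/2)\le\sqrt2\,t_2\sin\eta\le0.53\,S .$$

\emph{Step 4.} Lemma \ref{depth} at $y$ now gives $\rho(v)-\rho_{n+1}\le0.6\,S^2/\rho_{n+1}$. But $\rho(v)^2\ge\rho_{n+1}^2+2S^2$ by \eqref{gain}, and $\rho(v)\le1\le2\rho_{n+1}$. Hence $\rho(v)-\rho_{n+1}\ge\frac23S^2/\rho_{n+1}$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{length} and Theorem \ref{conv}}

We keep the notation of Section 4.

\subsection{Pieces of Small Diameter Have Bounded Length}

\begin{lemma}\label{local}
Let $1\le a\le b\le N$, and suppose $\{x_a,\dots,x_b\}$ has diameter at most $\varepsilon$. Then
\begin{equation}\label{almost}
|x_jx_k|\le|x_ix_k|+\rho_j-\rho_i\qquad\text{whenever } a\le i\le j\le k\le b .
\end{equation}
\end{lemma}

\begin{proof}
By definition $x_k\in H_{k-1}$. Lemma \ref{flip} and downward induction give $x_k\in H_n$ for $a\le n<k$. So Lemma \ref{fejer}(a) gives $|x_{n+1}x_k|\le|x_nx_k|+\rho_{n+1}-\rho_n$ for $a\le n<k-1$. For $n=k-1$ this inequality is trivial. Now sum over $i\le n<j$.
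\end{proof}

Without the term $\rho_j-\rho_i$, condition \eqref{almost} would be the definition of a self-contracted sequence.

\begin{lemma}\label{sc}
If \eqref{almost} holds, then $\sum_{n=a}^{b-1}s_n\le C_1$, where $C_1$ is an absolute constant.
\end{lemma}

\begin{proof}
Define a metric on $\{a,\dots,b\}$ by $e(i,j)=|x_ix_j|+2|\rho_i-\rho_j|$. It is bounded by $2$. By \eqref{almost},
\begin{equation}\label{e}
e(j,k)\le e(i,k)-(\rho_j-\rho_i)\le e(i,k)\qquad(i\le j\le k).
\end{equation}
In particular, the $e$-diameter of $\{i,\dots,k\}$ is at most $2e(i,k)$. Call a set of indices \emph{crooked} if any three of its elements $i<j<k$ satisfy
\begin{equation}\label{crooked}
e(i,k)\le e(j,k)+\tfrac1{10}e(i,j).
\end{equation}

\emph{Step 1. A crooked set has at most $37$ elements.}

Let $i$ be its least element. Let $j<k$ be two other elements, and put $A_j=|x_ix_j|$, $A_k=|x_ix_k|$. From \eqref{e} and \eqref{crooked} we get $\rho_j-\rho_i\le\frac1{10}e(i,j)$, that is, $\rho_j-\rho_i\le A_j/8$. Then \eqref{almost} gives $A_j\le A_k+|x_jx_k|\le2A_k+A_j/8$, so
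\begin{equation}\label{three}
A_j\le3A_k .
\end{equation}
Writing out \eqref{crooked}, we also find $|x_jx_k|\ge A_k-A_j/10>0$. Hence
$$\cos\angle x_jx_ix_k\le\cos\widetilde\angle x_jx_ix_k\le\frac{A_j}{2A_k}+\frac1{10}.$$
So $\angle x_jx_ix_k\le\pi/6$ forces $A_j\ge\frac32A_k$.

Choose a minimizer from $x_i$ to each of the other points. Since $(\frac32)^3>3$, it follows from \eqref{three} that at most three of them start in any arc of length $\pi/6$. Twelve such arcs cover the circle of directions, which proves the claim.

\emph{Step 2.} Put $W=1500$. For a crooked set $P=\{i_1>\dots>i_l\}$ define
$$T_p=\sum_{q<p}\bigl(e(i_p,i_q)-e(i_{p-1},i_q)\bigr),\qquad \Phi(P)=\sum_{p=2}^lW^{37-p}\,T_p .$$
By \eqref{e} and the triangle inequality, $e(i_p,i_{p-1})\le T_p\le37\,e(i_p,i_{p-1})$. Thus $\Phi$ is nonnegative and bounded by an absolute constant.

Suppose the least element of $P$ is $i_l=n+1>a$. We construct a crooked set $P'$ with least element $n$ such that
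\begin{equation}\label{Phi}
\Phi(P')\ge\Phi(P)+\tfrac1{40}e(n,n+1).
\end{equation}
If $P\cup\{n\}$ is crooked, we take it for $P'$. Otherwise, let $p$ be the smallest number such that \eqref{crooked} fails for $n<i_p<i_q$ with some $q<p$. Then $P'=\{i_1,\dots,i_{p-1},n\}$ is crooked. In passing from $P$ to $P'$, the terms $T_2,\dots,T_{p-1}$ are unchanged, and $T_p$ increases by
$$\sum_{q<p}\bigl(e(n,i_q)-e(i_p,i_q)\bigr)\ge\tfrac1{10}e(n,i_p).$$
The terms $T_{p+1},\dots,T_l$ disappear, and each of them is at most $74\,e(n,i_p)$. Therefore
$$\Phi(P')-\Phi(P)\ge W^{37-p}\Bigl(\frac1{10}-\frac{74}{W-1}\Bigr)e(n,i_p)\ge\frac{e(n,i_p)}{20}\ge\frac{e(n,n+1)}{40}.$$
This is \eqref{Phi}. Start from $P=\{b\}$ and sum \eqref{Phi} over $n=b-1,\dots,a$. Since $s_n\le e(n,n+1)$, the lemma follows.
\end{proof}

\begin{remark}
Step 2 is a variant of the weighted sum argument in Section 3 of \cite{Z}.
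\end{remark}

\subsection{An Orbit Consists of Boundedly Many Small Pieces}

Put $\delta=\varepsilon/100$. Group the indices $n\in\{1,\dots,N\}$ according to the integer part of $\rho_n/\delta^2$. This gives at most $\delta^{-2}$ intervals, which we call \emph{blocks}. Within a block $\rho_n$ varies by less than $\delta^2$, so consecutive points are within $\delta$ of each other by \eqref{mono}. Using (A6), partition $\Sigma$ into at most $M=M(\delta)$ \emph{cells} of diameter at most $\delta$.

\begin{definition}[Pass]
A pass is an interval of indices $[a,b]$, contained in a block, such that $b$ is the first index after $a$ with $|x_ax_b|\ge20\delta$. Its type consists of the cell containing $x_a$ and the set of cells meeting $\{x_a,\dots,x_b\}$.
\end{definition}

\begin{lemma}\label{pass}
Two disjoint passes in the same block have different types.
\end{lemma}

\begin{proof}
Suppose $[a,b]$ and $[a',b']$ have the same type, where $b<a'$. All their points lie within $22\delta$ of $x_a$, so Lemmas \ref{flip} and \ref{straddle} apply to them.

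For $m\in[a',b']$, let $j(m)$ be the largest $n\in[a,b]$ with $x_m\in H_n$. If there is none, let $j(m)=a$. By Lemma \ref{flip},
$$x_m\in H_n\ \text{ for }a<n\le j(m),\qquad x_m\in H_n^*\ \text{ for }j(m)<n\le b .$$
We claim that
\begin{equation}\label{near}
|x_mx_{j(m)}|\le2\delta .
\end{equation}
Indeed, since the types agree, there is $n\in[a,b]$ with $|x_mx_n|\le\delta$. If $n\le j(m)$, then Lemma \ref{fejer}(a) gives $|x_mx_{j(m)}|\le\delta+\delta^2$. If $n>j(m)$, then Lemma \ref{fejer}(b) gives $|x_mx_{j(m)+1}|\le\delta$. In both cases \eqref{near} holds. Similarly, $|x_{a'}x_a|\le\delta$ and Lemma \ref{fejer}(a) give $|x_{a'}x_n|\le2\delta$ for $a\le n\le j(a')$. Thus
\begin{equation}\label{stay}
j(m)\le j(a')\quad\Longrightarrow\quad|x_mx_{a'}|\le4\delta .
\end{equation}

We show by induction that $j(m)\le j(a')$ for all $m\in[a',b']$. Suppose this holds for some $m<b'$. By \eqref{stay} we have $|x_{m+1}x_a|\le6\delta$, so $|x_{m+1}x_b|\ge14\delta$. Hence $n=j(m+1)$ is less than $b$, by \eqref{near}. If $n>j(m)$, then $x_m\in H_n^*$ and $x_{m+1}\in H_n\cap H_{n+1}^*$, contrary to Lemma \ref{straddle}. So $j(m+1)\le j(m)\le j(a')$.

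Taking $m=b'$ in \eqref{stay} gives $|x_{a'}x_{b'}|\le4\delta$, which contradicts the definition of a pass.
\end{proof}

\begin{proof}[Proof of Theorem \ref{length}]
Cut each block, from left to right, into disjoint passes and at most one final interval whose points stay within $20\delta$ of its first point. By Lemma \ref{pass}, this divides $\{1,\dots,N\}$ into at most $K=\delta^{-2}(M2^M+1)$ intervals. The points of each interval form a set of diameter at most $42\delta\le\varepsilon$. By Lemmas \ref{local} and \ref{sc}, each interval contributes length at most $C_1$. There are at most $K+1$ other steps, each of length at most $1$. Hence
$$\sum_{n=0}^Ns_n\le KC_1+K+1 ,$$
and this bound depends neither on $\Sigma$ nor on the sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
By Theorem \ref{length}, every orbit $(p_n)$ is a Cauchy sequence. Its limit $p$ satisfies
$$r(p)=\lim r(p_n)=\lim|p_n^*p_{n+1}|=|p^*p| ,$$
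so $p\in f(p)$. Conversely, a generalized fixed point is the limit of a constant orbit. Finally, if $p\in f^n(p)$, then $p$ lies on a periodic orbit. This orbit converges, so it is constant and $p\in f(p)$.
\end{proof}

\section{Proof of Theorem \ref{high}}

We perturb an oblate ellipsoid in such a way that $f$ preserves the equator and moves its points approximately along a prescribed gradient field.

\subsection{The Oblate Ellipsoid}

Fix $d\ge4$ and $0<c<1$. Let
$$E=\{(w,h)\in\mathbb R^{d-1}\times\mathbb R:\ \|w\|^2+h^2/c^2=1\},$$
and let $S=E\cap\{h=0\}$ be the equator. By the mirror image we mean the image under $h\mapsto-h$. For $x\in S$, let $\gamma_x$ be the meridian from $-x$ to $x$ through the upper pole. Its length $L$ is less than $\pi$.

\begin{lemma}\label{ell}
Let $x\in S$. Then $x$ is the only farthest point from $-x$, and the only minimizers between them are $\gamma_x$ and its mirror image. The endpoints of $\gamma_x$ are not conjugate. For $y\in S$ near $x$, the geodesic from $-x$ to $y$ close to $\gamma_x$ has length
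$$L-\frac{\|x-y\|^2}{2A}+o(\|x-y\|^2),$$
where $A>0$ depends only on $c$.
\end{lemma}

\begin{proof}
By symmetry, each geodesic from $-x$ lies in a two-dimensional ellipsoid of revolution, cut out by a $3$-space containing the axis. Suppose the geodesic leaves the equator at an angle with cosine $\nu\in(0,1)$. By Clairaut's relation, it first returns to the equator after the longitude has changed by
$$\Theta(\nu)=2\nu\int_\nu^1\frac{\sqrt{1-(1-c^2)m^2}}{m\sqrt{(m^2-\nu^2)(1-m^2)}}\,dm .$$
For $c=1$ this expression equals $\pi$. Subtracting, and substituting $m^2=\nu^2+(1-\nu^2)\sin^2\tau$, we find
$$\pi-\Theta(\nu)=2\nu\int_0^{\pi/2}\frac{1-c^2}{1+\sqrt{1-(1-c^2)m^2}}\,d\tau .$$
So $\Theta(\nu)<\pi$, and $\pi-\Theta(\nu)=A\nu+o(\nu)$ as $\nu\to0$, with $A>0$.

Such a geodesic therefore meets its mirror image before reaching $x$, and does not minimize beyond that point. A half great circle of $S$ has length $\pi>L$. This identifies the minimizers from $-x$ to $x$. Any other point is reached from $-x$, along meridians through a pole, by a path of length at most $L$ which is either shorter than $L$ or has a corner. So $x$ is the only farthest point.

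By rotational symmetry, the normal Jacobi fields along $\gamma_x$ vanishing at $-x$ are multiples of those obtained by varying $\nu$ in these two-dimensional ellipsoids. They do not vanish at $x$, because $A\ne0$. By the first variation formula, the derivative of the length with respect to $\Theta$ is $\nu$. This gives the expansion.
\end{proof}

\subsection{The Map $f$ on a Perturbed Ellipsoid}

Fix a smooth function $\chi\ge0$ on $[0,1]$ which equals $0$ near $0$ and $1$ near $1$. For an even function $\eta$ on $S$, write $\|\eta\|$ for its $C^{10}$ norm. Let $E_\eta$ be obtained by moving each $(w,h)\in E$ by $\chi(\|w\|)\,\eta(w/\|w\|)$ along the outer normal. If $\|\eta\|$ is small, $E_\eta$ is convex, centrally symmetric and mirror symmetric. We pull its metric back to $E$, and denote the resulting map $f$ by $f_\eta$.

\begin{lemma}\label{pert}
There are constants $a,C_2>0$ such that the following holds whenever $\|\eta\|$ and $\|\eta'\|$ are sufficiently small and $x\in S$.
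\begin{itemize}
\item[(a)] $f_\eta(x)$ is a single point of $S$, and $\|f_\eta(x)-x-a\nabla\eta(x)\|\le C_2\|\eta\|^2$.
\item[(b)] If $\eta=\eta'$ on a ball about $x$ of radius greater than $C_2\|\eta'\|$, then $f_\eta(x)=f_{\eta'}(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{ell} and the implicit function theorem, for $y\in E$ near $x$ there is a unique geodesic of the perturbed metric from $-x$ to $y$ close to $\gamma_x$. This geodesic and its length $D_\eta(x,y)$ are $C^4$ functions of $(\eta,x,y)$.

As $\eta\to0$, limits of minimizers are minimizers, and limits of farthest points are farthest points. So for small $\|\eta\|$, uniformly in $x$, the farthest points from $-x$ lie near $x$. Moreover, the distance from $-x$ to a point $y$ near $x$ is
$$\min\{D_\eta(x,y),D_\eta(x,\bar y)\},$$
where $\bar y$ is the mirror image of $y$. Near $x$, the function $D_\eta(x,\cdot)$ strictly increases as one moves down a meridian. Hence the farthest points lie on $S$. The restriction of $D_\eta(x,\cdot)$ to $S$ has negative definite Hessian near $x$, by Lemma \ref{ell}. Thus $f_\eta(x)$ is its unique critical point there. It is a $C^2$ function of $(\eta,x)$, and $f_0(x)=x$.

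For $x,y\in S$ let $G(x,y)=\frac{d}{d\tau}D_{\tau\eta}(x,y)|_{\tau=0}$. The isometry $(w,h)\mapsto(-w,h)$ shows that $G(x,y)=G(y,x)$. Since $\gamma_x$ is a geodesic, $G(x,x)$ is the first variation of the length of $\gamma_x$ under the normal displacement. So $G(x,x)=B\eta(x)$, where $B=\int_{\gamma_x}\chi\kappa\,ds>0$ and $\kappa$ is the curvature of the meridian. It follows that $\nabla_yG(x,y)|_{y=x}=\frac B2\nabla\eta(x)$. The linearization of the equation $\nabla_yD_\eta(x,y)=0$ at $\eta=0$, $y=x$ is therefore
$$-\frac{y-x}A+\frac B2\nabla\eta(x)=0 .$$
Taylor's formula gives (a) with $a=AB/2$.

For (b), note that the geodesic from $-x$ to $f_{\eta'}(x)$ for the metric of $\eta'$ stays within $O(\|\eta'\|)$ of $\gamma_x$. If $C_2$ is large enough, the two metrics agree in a neighborhood of it. So it is also a geodesic for the metric of $\eta$, and it still ends orthogonally to $S$. Its endpoint is then the critical point $f_\eta(x)$.
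\end{proof}

\subsection{A Spiralling Orbit}

Let $Z\subset S$ be the circle $w_1^2+w_2^2=1$. Near $Z$, in the region $w_3>0$, put
$$u=w_3,\qquad t=1/u,\qquad \theta=\arg(w_1+iw_2),\qquad \psi=\theta-t,\qquad V=t+2\cos\psi .$$
Let $\eta=-\epsilon e^{-V}$ there, with $\epsilon>0$ small and fixed. Multiply by a smooth cutoff function of $w_1^2+w_2^2$ equal to $1$ near $Z$, and extend to an even function on $S$ vanishing on $\{w_3=0\}$. Then $\eta$ is $C^\infty$. By choosing first $c$ and then $\epsilon$, we can make $E_\eta$ as $C^\infty$-close to the unit sphere as we wish.

The function $\eta$ is invariant under sign changes of the coordinates $w_i$ with $i>3$. Since $f_\eta$ is single-valued on $S$, it preserves the sphere $S^2=\{w_1^2+w_2^2+w_3^2=1\}\subset S$. From now on $x\in S^2$ and $u=u(x)>0$ is small.

Multiply $\eta$ by a standard cutoff function which equals $1$ within $u/4$ of $\pm x$ and vanishes beyond $u/2$. The result $\eta'$ satisfies $\|\eta'\|=O(u^{-20}e^{-2/(3u)})$, so $\|\eta'\|^2=O(u^{10}e^{-1/u})$. By Lemma \ref{pert},
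\begin{equation}\label{step}
f_\eta(x)=f_{\eta'}(x)=x+\mu\bigl(\nabla V(x)+O(u^{10})\bigr),\qquad \mu=a\epsilon e^{-V(x)} .
\end{equation}
The first derivatives of $V,\psi,\theta$ are $O(u^{-2})$, and their second derivatives are $O(u^{-4})$. So the increments of these functions from $x$ to $f_\eta(x)$ tend to $0$ with $u$, and
$$\Delta V=\mu\bigl(\|\nabla V\|^2+o(1)\bigr),\qquad \Delta\psi=\mu\bigl(\langle\nabla\psi,\nabla V\rangle+o(1)\bigr).$$

On $S^2$, for small $u$, the vectors $\nabla t$ and $\nabla\theta$ are orthogonal and have norm at least $1$. We have $\nabla V=(1+2\sin\psi)\nabla t-2\sin\psi\,\nabla\theta$. Hence $\|\nabla V\|^2\ge\frac12$, and
$$\langle\nabla\psi,\nabla V\rangle=-2\sin\psi\,\|\nabla\theta\|^2-(1+2\sin\psi)\|\nabla t\|^2 .$$
This quantity is at most $-1$ when $\sin\psi\ge\frac12$, and at least $1$ when $\sin\psi\le-\frac12$.

Lift $\theta$ to a real variable. By these estimates, for large $V_0$ the region $\{V\ge V_0,\ |\psi|\le\pi/2\}$ is mapped into itself, and $\Delta V\ge\frac14a\epsilon e^{-V}$ on it. Along an orbit starting in this region we therefore have $V\to\infty$. So $u\to0$, while $\theta=\psi+1/u$ tends to infinity with increments tending to $0$. The limit points of this orbit are exactly the points of $Z$. This proves Theorem \ref{high}. \qed

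\begin{remark}
Theorem \ref{length} also fails for polytopes in $\mathbb R^d$, $d\ge4$. Approximate $E_\eta$ by centrally symmetric convex polytopes. Their intrinsic metrics converge to that of $E_\eta$, and $f_\eta$ is single-valued along the orbit above. So every finite part of this orbit, whose total length is infinite, is a limit of parts of orbits on the polytopes.
\end{remark}

\end{document}
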